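# Quarter-turn symmetric alternating sign matrices by removing a hook

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aval and Duchon proved that the partition function of (quasi-)quarter-turn symmetric alternating sign matrices of even order is the product of one half-turn symmetric and two unrestricted partition functions. We give a short, self-contained proof with all spectral parameters free. Every reduction comes from one lemma, which removes the top row and right column of a rectangular block. The same lemma gives the Razumov–Stroganov formulas for odd order without Pfaffians.

## 1. Introduction

An alternating sign matrix (ASM) is a square matrix in which every row and column has all its partial sums in $\{0,1\}$ and total sum $1$. Let $A(L)$, $A_{HT}(L)$ and $A_{QT}(L)$ count the ASMs of order $L$ that are unrestricted, half-turn symmetric and quarter-turn symmetric.

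No quarter-turn symmetric ASM has order $4N+2$. Following Duchon [4], $A_{QT}(4N+2)$ counts instead the ASMs that are quarter-turn symmetric outside the central $2\times2$ square, this square being $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}0&-1\\-1&0\end{smallmatrix}\right)$.

**Known results.** One has

$$A_{QT}(4N)=A_{HT}(2N)\,A(N)^2,\tag{K}$$

$$A_{QT}(4N\pm1)=A_{HT}(2N\pm1)\,A(N)^2,\tag{RS}$$

$$A_{QT}(4N+2)=A_{HT}(2N+1)\,A(N)\,A(N+1).\tag{AD}$$

The first two were conjectured by Robbins [9] and proved with Pfaffians by Kuperberg [7] and by Razumov and Stroganov [8]. The third was conjectured in [4]. Aval and Duchon deduced it from their main theorem [2, Theorem 6], which in their notation says that for $a=e^{\pi\sqrt{-1}/3}$,

$$\begin{aligned}
\sigma(a)Z_{QT}(4N;X,x,y)&=Z_{HT}(2N;X,x,y)\,Z(N;X,x)\,Z(N;X,y),\\
\sigma(a)Z_{QT}(4N+2;X,x,y)&=Z_{HT}(2N+1;X,x,y)\,Z(N;X)\,Z(N+1;X,x,y).
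\end{aligned}\tag{M}$$

Fischer and Saikia [5] later used (M) for refined enumeration. I know of no proof of (M) or (AD) other than the one in [2].

**What is new.** We prove (M) in full, assuming no outside result. Like [2] and [8], we use induction and interpolation in a central parameter. The simplifications are these.

* The proof in [2] needs ten specialization formulas. The six principal ones are found by adding an auxiliary line, pulling it through the grid, following frozen edges around the glued boundary, and cancelling the added weights. We specialize at the corner nearest the centre instead. Then one statement about a plain rectangle (Lemma 3) gives every reduction, however the rectangle is glued.
* In [2], (M) is split into four identities with separate degree counts. We treat one identity with one degree bound.
* In [2], the last interpolation point requires identifying two more reduced models. Here it follows from the zeros already found.
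* Stroganov's symmetry theorem, which [2] imports, follows from Lemma 3 in a few lines.

The proof occupies Sections 3–5. Section 6 translates the notation and deduces (K) and (AD). Section 7, which is not needed for (M), proves (RS).

## 2. Definitions and statement

Fix $a=e^{\pi\sqrt{-1}/3}$, and put $\sigma(z)=z-z^{-1}$ and $[z]=\sigma(z)/\sigma(a)$. Then $[1]=0$, $[a]=[a^2]=1$, $[a^2z]=[a/z]$, and

$$[a\xi][a\eta]-[a/\xi][a/\eta]=[\xi\eta].\tag{1}$$

Parameters are indeterminates, and $F^*$ denotes $F$ with all parameters inverted ($a$ is unchanged). For a list $X$ of parameters, put
$$\pi_t(X)=\prod_{w\in X}[aw/t].$$
The complement of a $0/1$ word $\alpha$ is $\bar\alpha$, and $J$ is the permutation matrix of $\alpha\mapsto\bar\alpha$.

**Vertices.** Edges of a grid carry labels $0$ or $1$. Suppose a row with parameter $r$ crosses a column with parameter $c$, with labels $i,i'$ to the left and right and $j,j'$ below and above. The weight of this vertex is

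$$\begin{cases}1& i'-i=j'-j=\pm1,\\ [ar/c]& i=i'=j=j',\\ [ac/r]& i=i'\ne j=j',\\ 0&\text{otherwise.}\end{cases}$$

We call $i'-i=j'-j$ its *entry*. The weight of a labelling is the product of its vertex weights.

**Blocks.** Take a grid with row parameters $R$, listed upwards, and column parameters $C$, listed rightwards. Let $K(R|C)_{\alpha,\beta}$ be the total weight of the labellings with zeros on the left and bottom sides, the word $\alpha$ on the right side and the word $\beta$ on top. The labels are partial sums of entries, so this vanishes unless $\alpha$ and $\beta$ have the same sum. For $|R|=|C|$, put
$$Z(R|C)=K(R|C)_{1\cdots1,\,1\cdots1}.$$

Let $T_\epsilon(x)$ be the matrix of weights of a single row with parameter $x$, left label $0$ and right label $\epsilon$. It is indexed by the bottom and top words, and its column parameters are understood from context. Thus
$$K(R,x|C)_{\alpha\epsilon,\beta}=\big(K(R|C)\,T_\epsilon(x)\big)_{\alpha,\beta}.$$
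Put $T=T_0+T_1$. The number of nonzero entries in the row is congruent to $\epsilon$ modulo 2. So, for a row of length $m$,

$$T_\epsilon(x)\text{ involves only powers }x^k\text{ with }|k|\le m-\epsilon,\quad k\equiv m-\epsilon \pmod 2.\tag{2}$$

The weights also give

$$K(R|C)^{\mathsf T}=K(C|R)^*,\qquad T_\epsilon(x)^{\mathsf T}=J\,T_\epsilon(x)^*J.\tag{3}$$

For the first identity, reflect the block in its diagonal. For the second, turn the row upside down and complement its vertical labels. By (3), adding on the right a column $t$ with top label $\epsilon$ multiplies $K(R|C)$ on the left by $JT_\epsilon(t)J$.

**Glued blocks.** Let $X=(R,C)$ have length $n$, with $|R|=\lfloor n/2\rfloor$ and $|C|=\lceil n/2\rceil$. Summing over all indices, define

$$Q_n(X;x,y)=\sum K(X,x,y|X)_{\alpha\epsilon\delta,\bar\alpha}=\operatorname{tr}K(X|X)\,T(x)T(y)J.$$

For odd $n$, define

$$\begin{aligned}H_n(R,C;x,y)&=\sum K(R,x,y|C)_{\alpha\epsilon\delta,\beta}\,K(C|R)_{\bar\beta,\bar\alpha}\\&=\operatorname{tr}K(R|C)\,T(x)T(y)J\,K(C|R)J,\end{aligned}$$

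and for even $n$,

$$\begin{aligned}H_n(R,C;x,y)&=\sum K(R,y|C)_{\alpha\delta,\beta}\,K(C,x|R)_{\bar\beta\epsilon,\bar\alpha}\\&=\operatorname{tr}K(R|C)\,T(y)J\,K(C|R)\,T(x)J.\end{aligned}$$

So $Q_n$ glues one block to itself and $H_n$ glues two blocks to each other, as with Baxter's corner transfer matrices [3]. The rows $x$ and $y$ have free right ends $\epsilon$ and $\delta$. Comparing the sums of the words shows that every nonzero term has

$$\epsilon+\delta\equiv n\pmod 2.\tag{4}$$

Corollary 4 will show that $Z(R|C)$ is symmetric in all its variables, so we may write it as a function of one list. Put

$$P_n(X;x,y)=\begin{cases}Z(X,x)\,Z(X,y)&n\text{ odd},\\ Z(X)\,Z(X,x,y)&n\text{ even}.\end{cases}$$

**Theorem.** *For all $n\ge0$, $\;Q_n=H_nP_n$.*

The cases $n=2N-1$ and $n=2N$ are the two identities (M); see Section 6.

## 3. The standard symmetries

In the basis $00,01,10,11$, let

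$$S(z)=\begin{pmatrix}[a^2/z]&0&0&0\\0&1&[z]&0\\0&[z]&1&0\\0&0&0&[a^2/z]\end{pmatrix}.$$

This matrix is symmetric and commutes with $J$. The next lemma is the usual consequence of the Yang–Baxter equation, whose verification we include.

**Lemma 1.** $\displaystyle\sum_{\epsilon',\delta'}T_{\epsilon'}(u)T_{\delta'}(v)\,S(v/u)_{\epsilon'\delta',\epsilon\delta}=[a^2u/v]\;T_\epsilon(v)T_\delta(u).$

*Proof.* Consider the two vertices in a column $c$, with row $u$ below row $v$, bottom label $j$ and top label $j'$. Let $M_{jj'}(u,v)$ be their matrix of weights, indexed by the left and right pairs of labels. With $p=[au/c]$, $p'=[ac/u]$, $q=[av/c]$ and $q'=[ac/v]$,

$$M_{00}=\begin{pmatrix}pq&0&0&0\\0&pq'&1&0\\0&0&p'q&0\\0&0&0&p'q'\end{pmatrix},\qquad M_{01}=\begin{pmatrix}0&p&q'&0\\0&0&0&q\\0&0&0&p'\\0&0&0&0\end{pmatrix}.$$

Put $g=[a^2u/v]$ and $h=[v/u]$. For these two matrices, the equation $M(u,v)S(v/u)=S(v/u)M(v,u)$ amounts to

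$$p'q-pq'=h,\qquad gq-hq'=p,\qquad gp'-hp=q'.$$

These are (1) with $(\xi,\eta)=(c/u,v/c)$, $(au/v,v/c)$ and $(au/v,c/u)$. Complementing all labels gives the equation for $M_{11}$ and $M_{10}$. Now multiply over the columns and take the row $00$. ∎

In particular, $T_\epsilon(x)$ and $T_\epsilon(y)$ commute. Summing Lemma 1 over the pairs $(\epsilon,\delta)$ allowed by (4) gives

$$\sum T_\epsilon(y)T_\delta(x)=\mu\sum T_\epsilon(x)T_\delta(y),\qquad \mu=\begin{cases}(1+[y/x])/[a^2x/y]&n\text{ odd},\\1&n\text{ even}.\end{cases}\tag{5}$$

**Lemma 2.**

*(a) $Q_n$ is symmetric in $X$. Both $H_n$ and $Z(R|C)$ are symmetric in $R$ and in $C$.*

*(b) $Q_n^*=\mu Q_n$, $\;H_n^*=\mu H_n$ and $Z^*=Z$.*

*Proof.* (a) Let $\hat S(z)=S(z)/[a^2/z]$. By (1), $[a^2z][a^2/z]=1-[z]^2$, so $\hat S(1/z)\hat S(z)=I$. By Lemma 1, exchanging adjacent rows $u,v$ multiplies a block on the left by $\hat S(v/u)$, acting on their two labels. By (3), exchanging adjacent columns $u,v$ multiplies it on the right by $\hat S(u/v)$. In the traces these two factors cancel. In $Z$ each acts trivially on the labels $11$.

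(b) Transpose the product inside each trace, using (3). For $F=Q_n$, and for $F=H_n$ with $n$ odd, this gives $F(x,y)^*=F(y,x)$, and (5) applies. For $H_n$ with $n$ even it gives $H_n^*=H_n$ directly. Transposing $Z=(T_1(r_1)\cdots T_1(r_m))_{0\cdots0,1\cdots1}$ gives $Z^*$ with its rows reversed, and (a) applies. ∎

## 4. Removing a hook

**Lemma 3.** *For all lists $R$ and $C$,*

$$\sum_\epsilon JT_\epsilon(t)J\;K(R|C)\;T_\epsilon(at)=\pi_t(R,C)\,K(R|C),\tag{6}$$

$$K(R,at\,|\,C,t)_{\alpha\delta,\beta\gamma}=\begin{cases}\pi_t(R,C)\,K(R|C)_{\alpha,\beta}&\gamma=\delta,\\0&\gamma\neq\delta.\end{cases}\tag{7}$$

*Proof.* The left side of (6) is the block with a hook added. The hook consists of a top row $at$ and a right column $t$, which do not cross but share their last label $\epsilon$.

Let $r$ be the row just below the row $at$. Its vertex in column $t$ has weight $S(at/r)_{ij',\,ji'}$, by the definition of the weights. Here $i$ and $j'$ are the right labels of the rows $r$ and $at$. Lemma 1 gives

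$$\sum_{i,j'}T_i(r)\,T_{j'}(at)\,S(at/r)_{ij',\,ji'}=[ar/t]\;T_j(at)\,T_{i'}(r).$$

So we may delete this vertex and move the row $at$ below the row $r$, at the cost of a factor $[ar/t]$. The row $at$ now ends in $j$, the next label down in column $t$.

Repeat this for every $r\in R$. The row $at$ arrives at the bottom, with right label $0$. A bottom row contains no entry $-1$, so all its entries are $0$. Its weight is $\prod_{c\in C}[a^2t/c]=\pi_t(C)$, and above it stands the original block. This proves (6).

The left side of (7) has in addition the vertex where the row $at$ crosses the column $t$. Since $[a^2]=1$ and $[1]=0$, its weight is $1$ if $i=j$ and $i'=j'$, and $0$ otherwise. So (7) follows from (6). ∎

The move (6) is the one made in the last specialization of [2]. With all labels equal to $1$, (7) is Korepin's recursion [6]:

$$Z(R,at\,|\,C,t)=\pi_t(R,C)\,Z(R|C).\tag{8}$$

What matters for us is that (7) holds for *all* boundary words, with a factor independent of them. It therefore survives gluing.

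**Corollary 4** (Stroganov [10]). *$Z(R|C)$ is symmetric in all its variables.*

*Proof* (after Aval [1]). Use induction on $m=|R|$. For $m\le1$ we have $Z=1$. For $m\ge2$, let $y$ be the top row, $r$ another row and $c$ a column, and put $\Delta=Z-Z|_{r\leftrightarrow c}$. By (2), $y^{m-1}\Delta$ is a polynomial in $y^2$ of degree at most $m-1$. By Lemma 2(a), (8) and induction, it vanishes at $y=at$ for each column $t\neq c$. Since $\Delta^*=\Delta$, it also vanishes at $y=t/a$. These are $2(m-1)$ values of $y^2$, so $\Delta=0$. ∎

## 5. Proof of the Theorem

We use induction on $n$, starting from $Q_0=H_0=P_0=1$. Let $n\ge1$ and $D(x,y)=Q_n-H_nP_n$.

By (2), the exponents of $y$ in $Q_n$, $H_n$ and $P_n$ have absolute value at most $n$, $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$ respectively. So $y^nD$ is a polynomial in $y$ of degree at most $2n$. It suffices to find $2n+1$ roots.

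**Step 1: $D(x,at)=0$ for $t\in C$.** By symmetry we may assume $C=(C',t)$. Put $X'=(R,C')$, $\pi=\pi_t(X')$ and $\kappa=[ax/t]$.

In both $Q_n$ and $H_n$, the row $y$ is the top row of a block whose last column is $t$. At $y=at$, (7) deletes this row and this column. Since $\delta$ is summed over, the top label of the column is unconstrained, so the row $t$ that was glued to it acquires a free end. Explicitly, with the remaining indices glued as before,

$$\begin{aligned}
Q_n&=\pi^2\kappa\sum K(X',t,x|X')&&=\pi^2\kappa\;Q_{n-1}(X';t,x),\\
H_n&=\pi\kappa\sum K(R,x|C')\,K(C',t|R)&&=\pi\kappa\;H_{n-1}(R,C';t,x)&&(n\text{ odd}),\\
H_n&=\pi\sum K(R|C')\,K(C',t,x|R)&&=\pi\;H_{n-1}(C',R;t,x)&&(n\text{ even}).
\end{aligned}\tag{9}$$

By (8), $P_n$ becomes $\pi P_{n-1}(X';t,x)$ for odd $n$, and $\pi\kappa P_{n-1}(X';t,x)$ for even $n$. So $Q_n$ and $H_nP_n$ acquire the same factor $\pi^2\kappa$, and $D(x,at)=0$ by induction.

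**Step 2: each of these roots gives four.** Lemma 2(b) gives $D^*=\mu D$, and $\mu$ has no pole at $y=at$. So $D^*$ vanishes at $y=at$, which means that $D$ vanishes at $y=t/a$. By (2) and (4), we also have $D(-x,-y)=(-1)^nD(x,y)$. Hence $D$ vanishes at

$$y=\pm a^{\pm1}t\qquad(t\in C).$$

These are $4\lceil n/2\rceil$ distinct roots. For odd $n$ this is $2n+2$, and we are done. For even $n$ we need one more.

**Step 3: $D(x,ax)=0$ for even $n$.** Here $\epsilon=\delta$ by (4). Since $T_\epsilon(x)$ and $T_\epsilon(y)$ commute and the trace is cyclic,

$$\begin{aligned}Q_n&=\sum_\epsilon\operatorname{tr}\,T_\epsilon(x)J\,K(X|X)\,T_\epsilon(y),\\ H_n&=\sum_\epsilon\operatorname{tr}\,T_\epsilon(x)J\,K(R|C)\,T_\epsilon(y)J\,K(C|R).\end{aligned}$$

At $y=ax$, apply (6) to these two sums and (8) to $P_n$. The result is

$$D(x,ax)=\pi_x(X)^2\,E(X),$$

where $E(X)$ does not depend on $x$. Now put $x=t\in C$. The left side vanishes by Step 1, while $\pi_t(X)\ne0$. So $E=0$, and $y=ax$ is the last root required. ∎

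By (2), fixing $\delta$ selects the same parity in $y$ on both sides of $Q_n=H_nP_n$. So the Theorem also holds for each value of $\delta$ separately. These are the four refined identities of [2].

## 6. Translation and enumeration

**The identities (M).** In the lower left part of each graph of [2], label an arrow $0$ if it points right or down, and $1$ otherwise. The vertex weights of [2] then become $\sigma(a)$ times ours, and the domain wall graph gives $Z$.

The graph of $Z_{QT}(2n+2;X,x,y)$ is the block $K(X|X)$ with an extra top row $x$ and an extra right column $y$, which do not cross. Each row in $X$ is glued to the corresponding column with complementary labels. The two extra lines are joined so as to impose (4). By (3), this graph gives
$$\operatorname{tr}JT(y)J\,K(X|X)\,T(x)J=Q_n.$$

Cut the graph of $Z_{HT}(n+1;X,x,y)$ just above its central row or rows. Turn the upper part a quarter-turn anticlockwise and reverse its arrows. This preserves the weights and makes it a block, glued to the lower part with complementary labels.

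* For $n=2N-1$ we get the definition of $H_n$, with $R=(x_1,\dots,x_{N-1})$ and $C=(x_N,\dots,x_{2N-1})$.
* For $n=2N$ we get $\operatorname{tr}JT(y)J\,K(C|R)\,T(x)J\,K(R|C)J=H_n$, with $C=(x_1,\dots,x_N)$ and $R=(x_{N+1},\dots,x_{2N})$.

The quarter-turn graph has $n^2+2n$ vertices, while the three graphs on the right of (M) have $(n+1)^2$ in total. This accounts for the factor $\sigma(a)$, so the Theorem is exactly (M).

**Counting.** Set all parameters to $1$, so that all six vertex weights are $1$. A block then counts rectangular matrices with all partial sums in $\{0,1\}$, and $Z$ counts ASMs. A line cut in two is a line of an ASM exactly when both pieces, read from their outer ends, have partial sums in $\{0,1\}$ and have complementary totals. This is our gluing rule, so only the central entries need attention.

For $Q_n$, four rotated copies of the $(n+2)\times n$ block tile a square of order $2n+2$, except for its central $2\times2$ square. The two outer pieces of each central line have sums $\epsilon$ and $\delta$.

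* For odd $n$ we have $\epsilon+\delta=1$, and the only symmetric way to fill the centre is with zeros.
* For even $n$ the centre can be any permutation matrix if $\epsilon=\delta=0$, and the negative of any permutation matrix if $\epsilon=\delta=1$. Duchon's definition allows exactly one filling in each case.

Thus $Q_n$ becomes $A_{QT}(2n+2)$.

For $H_n$, the two blocks and their half-turn images tile a square of order $n+1$. When $n$ is even they omit the central entry, which is forced to be $1-2\epsilon$. Thus $H_n$ becomes $A_{HT}(n+1)$.

The Theorem now gives (K) for $n=2N-1$ and (AD) for $n=2N$.

## 7. Odd orders

By the Theorem, $H_n=Q_n/P_n$ is symmetric in all of $X$. So we may write $H_n(X;x,y)$, and (9) holds for every $t\in X$. Define

$$O_n(X;y)=\operatorname{tr}K(X|X)\,T(y)J,\qquad G(X,y)=H_n(X;y,y)\quad(n\text{ even in }G).$$

As in Section 6, $O_n$ specializes to $A_{QT}(2n+1)$: four $(n+1)\times n$ blocks surround a forced central entry.

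**Proposition 5.** *$G$ is symmetric in all its variables, and*

$$O_n(X;y)=\begin{cases}G(X,y)\,Z(X)^2&n\text{ even},\\ G(X)\,Z(X,y)^2&n\text{ odd}.\end{cases}$$

Setting all parameters to $1$ gives (RS).

*Proof.* Let $Y$ have odd length $m$, and put $f(t)=H_m(Y;t,at)$. By (2) and (4), $t^mf(t)$ is a polynomial in $t^2$ of degree at most $m$. By (5), $2f(t)=H_m(Y;at,t)$. For $w\in Y$ this vanishes at $t=aw$, because the factor $\kappa$ in (9) is then $[a^3]=0$. So $f(t)/\pi_t(Y)$ is independent of $t$.

Putting $t=w$ and using (9) shows that this ratio equals $G(Y\setminus w,w)$, for every $w\in Y$. Hence $G$ is symmetric. Using (9) once more,

$$G(Y,t,at)=\pi_t(Y)f(t)=\pi_t(Y)^2\,G(Y).\tag{10}$$

By (7), $O_n(X',t;at)=\pi_t(X')^2\,O_{n-1}(X';t)$. By (8) and (10), the right side of the Proposition satisfies the same recursion. Both sides equal $1$ for $n=0$. By (2), (3) and Lemma 2, both are even in $y$, are invariant under $*$, and have exponents of $y$ between $-n$ and $n$. For $n\ge1$ they therefore agree, by induction, at the $4n>2n$ points $y=\pm a^{\pm1}t$ with $t\in X$. So they are equal. ∎
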